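\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}{\mathsf{SW}}
\newcommand{\compratio}{\mathsf{CompRatio}}
\newcommand{\prophet}{\operatorname{Prophet}}
\newcommand{\eaopt}{\operatorname{ExAnteOpt}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Var}{\operatorname{Var}}

\title{Static Prices for Multi-Unit Combinatorial Prophet Inequalities\\ with Random Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller holds at least $k$ copies of each of $m$ items and posts one price per item, which never changes. Buyers with independent valuations arrive and purchase their favorite bundles from what is in stock. In adversarial order, the best guarantee of such prices is half of the optimal welfare for every $k$, even for unit-demand buyers. We study the same market when the order is uniformly random.

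For unit-demand buyers we show that static prices achieve a competitive ratio of $1-(1+o(1))/\sqrt{2\pi k}$, however many items there are. This is optimal, including the leading constant, already for a single item. For gross substitutes buyers, static prices achieve $1-1/e$ for every $k$. This is optimal for $k=1$, and the ratio stays below $0.85$ for all $k$. For fractionally subadditive (XOS) buyers, the ratio is exactly $1/2$ for every $k$, even when the buyers are identically distributed. All of the guarantees come from one pricing rule: for each item, the expected fraction of copies left unsold should equal the expected fraction of time spent out of stock.
\end{abstract}

\section{Introduction}

The simplest way to run a market is to attach a price to each item and let buyers help themselves. Prophet inequalities measure how much welfare this gives up. Think of a ferry operator selling seats on many sailings. Each traveler wants one seat and values the sailings differently. The operator publishes a fare for each sailing, and travelers book one at a time until the boats fill. Feldman, Gravin and Lucier~\cite{FGL} proved that suitable fares recover half of the optimal expected welfare, and that the same holds for all XOS valuations.

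In this paper we ask {\bf whether static prices become efficient when the supply is large}. For one item with $k$ copies they do: the competitive ratio tends to $1$ as $k$ grows~\cite{CDL,AM}. With many items, the buyers turned away from one item move on to others and can exhaust them in turn. Chawla, Dang, Huang and Wang~\cite{CDHW} raised the question in this setting. They showed that the ratio of static prices is strictly below its single-item value, and they beat $1/2$ using prices that change during the sale. Huang~\cite{Huang} then proved that the ratio of static prices is exactly $1/2$ for every $k$, even for unit-demand buyers. He also showed that even a separate price for every copy cannot guarantee more than $2\sqrt2-2$.

\paragraph{Adversarial versus random arrivals.}
These impossibility results let an adversary choose the order of the buyers. The standard alternative is the \emph{prophet secretary} model~\cite{EHLM}, in which the order is uniformly random. It includes i.i.d.\ buyers as a special case. For one item, the optimal ratio of a static price in this model is
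\[
\gamma_k=1-e^{-k}k^k/k!=1-(1+o(1))/\sqrt{2\pi k},
\]
by results of Ehsani et al.~\cite{EHKS} for $k=1$ and of Arnosti and Ma~\cite{AM} for all $k$. For many items, Ehsani et al.\ obtain $1-1/e$ for unit-demand buyers with prices that fall over time. To our knowledge, no static guarantee above $1/2$ was known for arbitrary distributions and arbitrarily many items, for any $k$, even with i.i.d.\ unit-demand buyers.

\medskip\noindent
We prove the following for static prices in random order.
\begin{enumerate}
\item For unit-demand buyers, the competitive ratio is $1-(1+o(1))/\sqrt{2\pi k}$, and it is at least $1-1/\sqrt k$ for every $k$. To first order, many items are therefore no harder than one. (Sections~\ref{sec:pricing} and~\ref{sec:constant})
\item For gross substitutes buyers, the ratio is at least $1-1/e$ for every $k$, with equality for $k=1$. If each buyer wants at most $d$ items, it is also at least $1-\sqrt{d/k}$. (Section~\ref{sec:pricing})
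\item For XOS buyers, the ratio is exactly $1/2$ for every $k$, even when the buyers are i.i.d. (Section~\ref{sec:xos})
\item Without a bound on $d$, the ratio for gross substitutes is at most $2e/(2e+1)<0.85$ for every $k$, again for i.i.d.\ buyers. (Appendix~\ref{app:gs})
\end{enumerate}
The three valuation classes all have ratio $1/2$ in adversarial order. Random order separates them, as Table~\ref{tab:results} shows.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Adversarial, all $k$~\cite{FGL,Huang} & Random, $k=1$ & Random, $k\to\infty$\\ \hline
Unit demand & $1/2$ & $1-1/e$ & $1-(1+o(1))/\sqrt{2\pi k}$\\ \hline
Gross substitutes & $1/2$ & $1-1/e$ & in $[\,1-1/e,\ 2e/(2e+1)\,]$\\ \hline
XOS & $1/2$ & $1/2$ & $1/2$\\ \hline
\end{tabular}
\caption{The optimal competitive ratio of static item pricing with any number of items.}
\label{tab:results}
\end{table}

Our prices come from a fixed-point theorem, and we do not give an efficient algorithm for finding them. We also leave open whether the unit-demand ratio equals $\gamma_k$ for each fixed $k\ge2$, and the exact limit for gross substitutes.

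\subsection{Technical challenges and contributions}

An item can waste welfare in two ways. Copies may be left over, which costs revenue, or the item may be out of stock for part of the sale, which costs utility. We choose prices that equalize these two losses for all items at once. Chawla, Devanur and Lykouris~\cite{CDL} use a balancing rule of this kind for one item. It remains to show that the two losses cannot both be large.

For one item this holds because demand is a sum of independent variables. With many items, the demand for an item depends on which others have sold out, and it need not concentrate on the scale of $k$. We use only that one extra buyer lowers the final stock of an item by at most $d$, and never raises it. In random order, the market at time $t$ is the whole market with each buyer kept with probability $t$. Comparing the two product measures gives
\[
\pr[\text{the item is sold out by time }t]\le t^{\E[\text{copies left at the end}]/d}.
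\]
So a large expected leftover forces any stock-out to come late. The proof is a tensorization in the style of Maurey~\cite{Maurey}. The bound $1-1/e$ uses a second tensorization, a version of the closure theorem for monotone systems in reliability theory~\cite{BEM}.

The leading constant needs more. Inequalities of Margulis and Talagrand~\cite{Tal} say that a monotone event with a small boundary has a sharp threshold. We prove an asymptotically lossless form of this tradeoff for Lipschitz functions, by a martingale argument modeled on Bobkov's~\cite{Bobkov}. We then integrate it and apply the Pr\'ekopa--Leindler inequality.

Our hard instances borrow two devices from Huang~\cite{Huang}: levels of items with equal welfare, and buyers whose outside option is a random sample from another level. His instances take their uncertainty from the adversary's order. With i.i.d.\ buyers the market has to produce the uncertainty by itself, whatever the prices are. We achieve this with XOS buyers whose interest in an item first rises and then collapses as other items sell out. The height of the peak is random, so the item either sells out almost immediately or attracts none of these buyers.

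\subsection{Further related work}
Static prices are known to be nearly optimal in several restricted settings. These include supply much larger than $\log m$ (see~\cite{CDHW,Huang}), jobs that request intervals of time~\cite{CDHKMS}, and independent item values with monotone hazard rates~\cite{BBK}. Hsu et al.~\cite{HMRRV} study how well equilibrium prices coordinate buyers. Correa et al.~\cite{CCFPW} obtain item prices from a fixed point in adversarial order. The monotonicity of stock levels under unit demand appears in~\cite{MvR,EHKS}.

In random order with $k=1$, general online algorithms achieve $1-1/e$ for XOS buyers~\cite{EHKS}, and this is optimal~\cite{EH}. For unit-demand buyers they can do slightly better against the prophet~\cite{CHLT}. Against the ex-ante benchmark used here, no online algorithm beats $\gamma_k$ even for one item~\cite{Yan,AM}. By that measure, our static prices for unit-demand buyers have the same first-order loss as the best online algorithm.

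\section{Preliminaries}

\subsection{Combinatorial auctions and the benchmarks}
There are $m$ items, and item $j$ has $k_j\ge k$ copies. Each of $n$ buyers can use one copy of each item. Buyer $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is drawn independently from a known distribution $\D_i$ with $\E[v_i([m])]<\infty$.

We write $\prophet$ for the expected welfare of the best allocation in hindsight. The ex-ante relaxation gives set $S$ to buyer $i$ with probability $x_{i,v_i,S}\ge0$ and respects the supply only on average:
\[
\eaopt=\max\sum_{i,S}\E[v_i(S)\,x_{i,v_i,S}]\quad\text{subject to}\quad
\sum_{i}\sum_{S\ni j}\E[x_{i,v_i,S}]\le k_j\ \ \forall j,\qquad \sum_Sx_{i,v_i,S}\le1\ \ \forall i,v_i.
\]
Clearly $\eaopt\ge\prophet$.

\subsection{Buyer valuations}
\begin{itemize}
\item A valuation $v$ has \emph{demand at most $d$} if $v(S)=\max\{v(T):T\subseteq S,\ |T|\le d\}$. The case $d=1$ is \emph{unit demand}. Every valuation has demand at most $m$.
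\item It is \emph{gross substitutes} if the following holds for all prices $p\le p'$. For each utility-maximizing set $S$ at $p$, some utility-maximizing set at $p'$ contains $\{j\in S:p_j=p'_j\}$.
\item It is \emph{XOS} if it is a maximum of nonnegative additive valuations. We write $a^{v,S}$ for one that attains the maximum at $S$.
\end{itemize}
Additive and unit-demand valuations are gross substitutes, and gross substitutes valuations are XOS~\cite{LLN}.

A \emph{choice function} $C$ maps each set $R$ of items in stock to a purchase $C(R)\subseteq R$. We call it \emph{regular} if, for all $R\subseteq R'$,
\begin{equation}\label{eq:regular}
C(R')\cap R\subseteq C(R)\qquad\text{and}\qquad |C(R)|\le|C(R')|\le d.
\end{equation}
Suppose $v$ is gross substitutes with demand at most $d$, prices are positive, and each $R$ has a unique utility-maximizing subset $C(R)$. Then $C$ is regular. The inclusion follows from the definition, because removing an item amounts to raising its price. The inequality $|C(R)|\le|C(R')|$ is the law of aggregate demand for quasi-linear substitutes~\cite[Theorem~7]{HM}. For unit demand both are immediate.

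\subsection{Arrivals and static pricing}
Each buyer arrives at an independent uniform time in $[0,1]$, which gives a uniformly random order. A \emph{static pricing} is a vector $p\in\mathbb R^m_{\ge0}$ fixed before the sale. An arriving buyer purchases a set that maximizes $v_i(S)-\sum_{j\in S}p_j$ among the items in stock. She never takes an item that adds nothing to her value.

Our guarantees use a randomized tie-breaking rule, which is chosen with the prices. It depends only on the buyer's own valuation and coins and on the set in stock. It plays no role when ties have probability zero, and some such rule is needed to beat $1/2$ even for one item~\cite{EHLM,EHKS}. Our hard instances work for every tie-breaking rule.

\subsection{Performance metric}
For a class $\mathcal V$ of valuations, $\compratio(\mathcal V,k)$ is the infimum, over instances with valuations in $\mathcal V$ and all $k_j\ge k$, of the best expected welfare of a static pricing divided by $\eaopt$. All of our negative results hold against the smaller benchmark $\prophet$. So every statement is valid for either benchmark.

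\section{The competitive ratio of static pricing for substitutes}\label{sec:pricing}

\begin{theorem}\label{thm:main}
Suppose the buyers have gross substitutes valuations with demand at most $d$, and every item has at least $k$ copies. Then some static pricing has expected welfare at least $(1-\eps)\eaopt$, where
\[
\text{\rm(a)}\ \ \eps\le\frac1e,\qquad
\text{\rm(b)}\ \ \eps\le\sqrt{\frac dk},\qquad
\text{\rm(c)}\ \ \eps\le(1+o(1))\sqrt{\frac d{2\pi k}}.
\]
The term $o(1)$ depends only on $k/d$ and vanishes as $k/d\to\infty$.
\end{theorem}

Arnosti and Ma~\cite[Theorem~1]{AM} give, for every $k$ and $\eta>0$, an i.i.d.\ instance with one item on which no static price earns more than $(\gamma_k+\eta)\prophet$. Their bound allows randomized tie-breaking. Since $\gamma_1=1-1/e$, Theorem~\ref{thm:main} is tight at both ends.

\begin{corollary}
$\compratio(\text{\rm unit demand},k)=1-(1+o(1))/\sqrt{2\pi k}$. For $k=1$, the competitive ratio is exactly $1-1/e$ for both unit demand and gross substitutes.
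\end{corollary}

This section proves parts (a) and (b). Part (c) is proved for the same prices in Section~\ref{sec:constant}.

\subsection{The effect of one buyer}

\begin{lemma}\label{lem:one}
Consider a sequence of buyers with regular choice functions. Inserting another such buyer anywhere in the sequence lowers the final stock of each item by an amount between $0$ and $d$.
\end{lemma}
\begin{proof}
Let $x$ and $x'$ be the stock vectors with and without the extra buyer. Just after her position, $x\le x'$ and $\|x'-x\|_1\le d$. We show that each later buyer preserves both properties. Let $C$ be that buyer's choice function, and let $R\subseteq R'$ be the supports of $x$ and $x'$. If $x'_j$ decreases, then $j\in C(R')$. By \eqref{eq:regular}, either $x_j$ also decreases or $x_j=0$. So $x\le x'$ still holds. The quantity $\|x'-x\|_1$ then changes by $|C(R)|-|C(R')|\le0$.
\end{proof}

Fix prices and tie-breaking so that buyer $i$ has a random regular choice function $C_i$. Give her the \emph{mark} $w_i=(C_i,r_i)$, where $r_i$ is an independent uniform rank in $[0,1]$. We also allow the mark $w_i=\bot$, meaning that she is absent. Let $g_j(w)$ be the final stock of item $j$ when the buyers who are present come in order of rank. Write $w^{-i}$ for $w$ with $w_i$ replaced by $\bot$. Lemma~\ref{lem:one} says that
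\begin{equation}\label{eq:lip}
0\le g_j(w^{-i})-g_j(w)\le d .
\end{equation}
Let $\pr_t$ and $\E_t$ refer to the product measure in which each buyer is present with probability $t$. Given that a buyer has arrived by time $t$, her arrival time is uniform in $[0,t]$. So \emph{the stock of $j$ at time $t$ is distributed as $g_j$ under $\pr_t$}. Define the \emph{outage} and the \emph{leftover} of item $j$ by
\[
O_j=\int_0^1\pr_t[g_j=0]\,dt,\qquad L_j=\frac{\E_1[g_j]}{k_j}.
\]

\subsection{Choosing the prices}

\begin{lemma}\label{lem:prices}
There are prices and a tie-breaking rule, inducing regular choice functions, such that $O_j\le L_j$ for every $j$, with equality whenever $p_j>0$.
\end{lemma}
\begin{proof}
Fix $\eta>0$. First let buyer $i$ choose as if item $j$ cost $p_j+\xi_{ij}$, where the $\xi_{ij}$ are independent and uniform in $(0,\eta)$. Almost surely her choice from every set is unique, so $C_i$ is regular. The distribution of $C_i$ is continuous in $p$. Hence so are $O_j$ and $L_j$, which are polynomials in the finitely many probabilities $\pr[C_i=C]$.

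Choose $P$ with $\sum_i\pr[v_i(\{j\})\ge P]<1/2$ for all $j$. If $p_j=P$, then with probability more than $1/2$ nobody buys $j$, so $O_j<1/2<L_j$. By Brouwer's theorem, the map
\[
p_j\longmapsto\min\{P,\max\{0,\,p_j+O_j-L_j\}\}
\]
has a fixed point $p^\eta\in[0,P]^m$. At this point, $O_j>L_j$ would force $p_j=P$, which we have excluded, and $O_j<L_j$ forces $p_j=0$.

Now let $\eta\to0$. Pass to a sequence along which $p^\eta\to p$ and each function $v\mapsto\pr[C_i=C\mid v_i=v]$ converges weakly in $L^2(\D_i)$. The limits define a random regular choice function for each buyer. Suppose that $C$ fails to maximize the utility of $v$ at $p$ on some set, or takes an item that adds nothing to $v$. Then $\pr[C_i=C\mid v_i=v]=0$ for all small $\eta$, so the limit vanishes for almost every such $v$. The limit is therefore a valid tie-breaking rule at $p$. Finally, $O_j$ and $L_j$ converge, and $p_j>0$ implies $p^\eta_j>0$ eventually.
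\end{proof}

\begin{lemma}\label{lem:welfare}
The pricing of Lemma~\ref{lem:prices} has expected welfare at least $(1-\eps)\eaopt$, where $\eps=\max_jO_j$.
\end{lemma}
\begin{proof}
As in~\cite{FGL}, we split welfare into revenue and utility. Since $L_j=O_j$ whenever $p_j>0$, the expected revenue is
\[
\sum_jp_jk_j(1-L_j)\ge(1-\eps)\sum_jp_jk_j.
\]
Let $x$ be a feasible ex-ante solution, and put $\sw_j=\sum_i\sum_{S\ni j}\E[x_{i,v_i,S}\,a_j^{v_i,S}]$. The value of $x$ is $\sum_j\sw_j$. Buyer $i$ could draw $S$ with probability $x_{i,v_i,S}$ and buy each $j\in S$ that is in stock and has $a_j^{v_i,S}>p_j$. Her utility would be at least the sum of $a_j^{v_i,S}-p_j$ over these items.

If she arrives at time $t$, the stock she finds is independent of $(v_i,S)$. By \eqref{eq:lip}, it contains $j$ with probability $\pr_t[g_j(w^{-i})>0]\ge\pr_t[g_j>0]$. Integrating over $t$ and summing over buyers, the expected utility is at least
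\[
\sum_j(1-O_j)\sum_i\sum_{S\ni j}\E\big[x_{i,v_i,S}\,(a_j^{v_i,S}-p_j)^+\big]\ \ge\ (1-\eps)\sum_j(\sw_j-k_jp_j).
\]
Adding the revenue proves the lemma.
\end{proof}

\subsection{Outage and leftover cannot both be large}

Call a bounded function $g\ge0$ of the marks \emph{admissible} if $0\le g(w^{-i})-g(w)\le1$ for all $w$ and $i$. By \eqref{eq:lip}, $g_j/d$ is admissible.

\begin{lemma}\label{lem:tensor}
If $g$ is admissible and $0<t\le1$, then
\[
\text{\rm(i)}\ \ \pr_t[g>0]\ge\pr_1[g>0]^t,\qquad\qquad
\text{\rm(ii)}\ \ \E_1[t^{-g}]\cdot\E_t[t^{g}]\le1.
\]
In particular, $\pr_t[g=0]\le t^{\E_1[g]}$.
\end{lemma}
\begin{proof}
Both parts go by induction on the number of buyers, and are trivial when there are none. Fixing the first mark to any value $\omega$, including $\bot$, leaves a function of the other marks with the same properties. Below, $\E$ averages over the mark $\omega$ of the first buyer when she is present.

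(i) We show that $\E_t[f^t]\ge(\E_1[f])^t$ for every bounded $f\ge0$ with $f(w)\le f(w^{-i})$ for all $w$ and $i$. The claim is the case $f=\one[g>0]$. Let $u(\omega)$ be the $\E_1$-expectation of $f$ with the first mark fixed to $\omega$. We may assume that $u(\bot)>0$. Then $Y=u(\omega)/u(\bot)$ lies in $[0,1]$. By induction and the weighted AM--GM inequality,
\[
\E_t[f^t]\ge u(\bot)^t\big(1-t+t\,\E[Y^t]\big)\ge u(\bot)^t\big(1-t+t\,\E[Y]\big)\ge u(\bot)^t\,\E[Y]^t=(\E_1[f])^t.
\]

(ii) Let $u(\omega)$ be the $\E_1$-expectation of $t^{-g}$ with the first mark fixed to $\omega$. Admissibility gives $Y=u(\omega)/u(\bot)\in[t,1]$, and on this interval $t/Y\le1+t-Y$. By induction,
\[
\E_t[t^g]\le\frac{1-t+t\,\E[1/Y]}{u(\bot)}\le\frac{2-\E[Y]}{u(\bot)}.
\]
Since $\E_1[t^{-g}]=u(\bot)\E[Y]$, the product is at most $\E[Y](2-\E[Y])\le1$.

The last claim follows from (ii), Jensen's inequality, and $\pr_t[g=0]\le\E_t[t^g]$.
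\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Use the pricing of Lemma~\ref{lem:prices}. By Lemma~\ref{lem:welfare}, it suffices to bound $O=O_j$ for each item $j$. We may assume $O>0$. Also $O<1$, because at any time $t<1$ it is possible that nobody has arrived.

Since $\pr_1[g_j>0]\ge L_j\ge O$, Lemma~\ref{lem:tensor}(i) gives
\[
1-O=\int_0^1\pr_t[g_j>0]\,dt\ge\int_0^1O^t\,dt=\frac{1-O}{\ln(1/O)}.
\]
Hence $O\le1/e$. Next, $\E_1[g_j/d]=k_jL_j/d\ge kO/d$. The last claim of Lemma~\ref{lem:tensor} gives
\[
O\le\int_0^1t^{kO/d}\,dt=\frac1{1+kO/d},
\]
and so $O\le\sqrt{d/k}$.
\end{proof}

\section{The leading constant for large supply}\label{sec:constant}

Theorem~\ref{thm:main}(c) follows from Lemma~\ref{lem:welfare} and the next statement, applied with $g=g_j/d$ and $\kappa=k/d$.

\begin{proposition}\label{prop:sharp}
For every $c>1/\sqrt{2\pi}$ there is $\kappa_0$ with the following property. If $\kappa\ge\kappa_0$, $g$ is admissible, and $O:=\int_0^1\pr_t[g=0]\,dt\le\E_1[g]/\kappa$, then $O\le c/\sqrt\kappa$.
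\end{proposition}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I=\varphi\circ\Phi^{-1}$. The function $I$ is concave on $[0,1]$, vanishes at both ends, and satisfies $I''=-1/I$. Moreover $I(q)^2\le q(1-q)$, because $I(q)$ is the covariance of a standard normal variable with the indicator of its upper tail of mass $q$.

Let $\sigma(y)=1/(1+e^{-y})$. For $\delta>0$ we smooth $\pr_t[g\le s]$ by setting
\[
F(s,t)=\E_t\big[\sigma(\delta(s-g))\big].
\]
This function is differentiable and nondecreasing in both arguments. The next lemma says that if it changes slowly with the stock level $s$, then it changes quickly with the time $t$.

\begin{lemma}\label{lem:local}
If $g$ is admissible, then $I(F)^2\le\partial_sF\cdot\big(1/\delta+e^{2\delta}\,\partial_tF\big)$.
\end{lemma}
\begin{proof}
Fix $(s,t)$, work under $\pr_t$, and let $f=\sigma(\delta(s-g))$. Reveal the marks one at a time, and set
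\[
M_i=\E[f\mid w_1,\dots,w_i],\qquad J_i=\E[f(1-f)\mid w_1,\dots,w_i],\qquad V_i=I(M_i)^2/J_i.
\]
Then $M_0=F$, $J_0=\partial_sF/\delta$, and $V_n\le1$.

Condition on $w_1,\dots,w_{i-1}$, and let $M^\bot$ be the value of $M_i$ when $w_i=\bot$. As $w_i$ varies, $g$ stays in an interval of length $1$. The logarithms of $\sigma$, $1-\sigma$ and $\sigma'=\sigma(1-\sigma)$ are $1$-Lipschitz. So each of $f$, $1-f$ and $f(1-f)$ varies by a factor of at most $e^\delta$. This has two consequences.

First, $0\le M_i-M^\bot\le\delta e^\delta J_{i-1}$, and therefore
\[
\Var(M_i)\le\E[(M_i-M^\bot)^2]\le\delta e^\delta J_{i-1}\,\E[M_i-M^\bot].
\]
Second, $M_i$ and $1-M_i$ each vary by a factor of at most $e^\delta$. By concavity, $I(q')/I(q)\ge\min\{q'/q,(1-q')/(1-q)\}$. So $I\ge e^{-\delta}I(M_{i-1})$ on the convex hull of the possible values of $M_i$. Taylor's theorem now gives
\[
\E[I(M_i)]\ge I(M_{i-1})-\frac{e^\delta\Var(M_i)}{2I(M_{i-1})},
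\qquad\text{and hence}\qquad
\E[I(M_i)]^2\ge I(M_{i-1})^2-e^\delta\Var(M_i).
\]
By Cauchy--Schwarz,
\[
\E[V_i]\ge\frac{\E[I(M_i)]^2}{J_{i-1}}\ge V_{i-1}-\delta e^{2\delta}\,\E[M_i-M^\bot].
\]
Remove the conditioning and sum over $i$. Differentiating the product measure shows that $\sum_i\E_t[f(w)-f(w^{-i})]=t\,\partial_tF\le\partial_tF$. Thus $V_0\le1+\delta e^{2\delta}\partial_tF$, and multiplying by $J_0$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose there are counterexamples with $\kappa\to\infty$. For $x,y\ge0$ define the nonincreasing functions
\[
a_\kappa(x)=\pr_1[g>x\sqrt\kappa],\qquad b_\kappa(y)=\pr_{1-y/\sqrt\kappa}[g=0],
\]
with $b_\kappa(y)=0$ for $y\ge\sqrt\kappa$. Then $\int a_\kappa=\E_1[g]/\sqrt\kappa\ge\sqrt\kappa\,O=\int b_\kappa\ge c$.

\emph{Passing to a limit.} Lemma~\ref{lem:tensor}, with $t=1-y/\sqrt\kappa\le e^{-y/\sqrt\kappa}$, gives
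\[
b_\kappa(y)\le e^{-cy}\qquad\text{and}\qquad a_\kappa(x)\,b_\kappa(y)\le e^{-xy}.
\]
The first bound and $\int b_\kappa\ge c$ imply $b_\kappa(c/2)\ge b_0$ for some $b_0>0$ that depends only on $c$. The second bound then gives $a_\kappa(x)\le e^{-cx/2}/b_0$. By Helly's selection theorem we may assume that $a_\kappa\to a$ and $b_\kappa\to b$ pointwise. Dominated convergence gives $\int a\ge\int b\ge c$.

\emph{Comparing the two tails.} We claim that for $x,y>0$ and real $u,v$,
\begin{equation}\label{eq:twopoint}
a(x)>\Phi(-u)\ \text{ and }\ b(y)>\Phi(-v)\qquad\Longrightarrow\qquad u+v\ge2\sqrt{xy}.
\end{equation}
Take $\delta=\kappa^{-1/4}$ and $s_0=\kappa^{3/8}$, and put $z=\Phi^{-1}(F)$. Move along the segment from $(s_0,\,1-y/\sqrt\kappa)$ to $(x\sqrt\kappa-s_0,\,1)$. Its increments are $\alpha=x\sqrt\kappa-2s_0$ and $\beta=y/\sqrt\kappa$, which are positive for large $\kappa$.

At the start, $F\ge\sigma(\delta s_0)b_\kappa(y)$. At the end, $1-F\ge\sigma(\delta s_0)a_\kappa(x)$. Since $\delta s_0\to\infty$, for large $\kappa$ the function $z$ starts above $-v$ and ends below $u$. It is nondecreasing along the segment, so $I(F)=\varphi(z)\ge\mu:=\min\{\varphi(u),\varphi(v)\}$ throughout.

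Dividing Lemma~\ref{lem:local} by $I(F)^2$ gives $1\le\partial_sz\,\big(1/(\delta\mu)+e^{2\delta}\partial_tz\big)$. The derivative of $z$ along the segment therefore satisfies
\[
\alpha\,\partial_sz+\beta\,\partial_tz\ \ge\ \alpha\,\partial_sz+\frac{\beta e^{-2\delta}}{\partial_sz}-\frac\beta{\delta\mu}\ \ge\ 2e^{-\delta}\sqrt{\alpha\beta}-\frac\beta{\delta\mu}.
\]
So $u+v$ is at least the right side, which tends to $2\sqrt{xy}$. This proves \eqref{eq:twopoint}.

\emph{Integrating.} Let $X(u)$ be the length of the interval $\{x:a(x)>\Phi(-u)\}$, and define $Y(v)$ from $b$ in the same way. Then $\int X\varphi=\int a$ and $\int Y\varphi=\int b$. By \eqref{eq:twopoint} and the log-concavity of $\varphi$,
\[
\sqrt{X(u)\varphi(u)\cdot Y(v)\varphi(v)}\le\Big(\frac{u+v}2\Big)^{+}\varphi\Big(\frac{u+v}2\Big)\qquad\text{for all }u,v.
\]
The Pr\'ekopa--Leindler inequality~\cite{Gardner} states that nonnegative integrable functions with $\sqrt{f_1(u)f_2(v)}\le f_3((u+v)/2)$ satisfy $\int f_1\int f_2\le(\int f_3)^2$. Hence
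\[
c^2\le\int a\int b\le\Big(\int_0^\infty u\,\varphi(u)\,du\Big)^2=\frac1{2\pi},
\]
a contradiction.
\end{proof}

\section{XOS is harder than gross substitutes}\label{sec:xos}

\begin{theorem}\label{thm:xos}
For every $k\ge1$ and $\eps>0$ there is an instance with i.i.d.\ XOS buyers and $k$ copies of each item on which every static pricing has expected welfare at most $(1/2+O(\eps))\prophet$.
\end{theorem}

The constants in $O(\cdot)$ are absolute. The bound holds for each price vector, so it also holds for randomized prices. The prices $p_j=\sw_j/(2k_j)$ achieve $1/2$ in any order~\cite{FGL,CDHW}. Therefore $\compratio(\mathrm{XOS},k)=1/2$ for every $k$.

We describe the buyers as independent Poisson streams on $[0,1]$ with a finite total rate $\Lambda$. To obtain an i.i.d.\ instance, take $n$ buyers. Each is drawn from the mixture of the streams with probability $\Lambda/n$, and otherwise has the zero valuation. As $n\to\infty$, the nonzero arrivals converge to the Poisson process in total variation. Welfare will be bounded, so it suffices to analyze the Poisson model.

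\subsection{Designing the instance}

Assume that $1/\eps\ge10$ is an integer. The items form $1/\eps$ \emph{levels}. Level $\ell$ has $N_\ell$ \emph{blocks} of $B_\ell$ items each, and we put $a_\ell=1/(kN_\ell B_\ell)$. For $\ell\ge2$, level $\ell$ has one block for each pair of disjoint sets of level-$(\ell-1)$ blocks with sizes $r_\ell$ and $c_\ell$. The first set holds the block's \emph{rivals}, and the second holds its \emph{companions}.

Each block $A$ of level $\ell$ has two streams of buyers.
\begin{itemize}
\item \emph{Rich buyers} arrive at rate $\eps$. A rich buyer draws $\xi\sim\Unif[0,2]$ and is additive, with value $\xi ka_\ell/\eps$ for each item of $A$. She is a \emph{top} buyer if $\xi>2-\eps$.
\item \emph{Ordinary buyers} arrive at rate $\rho_\ell$. For each $j\in A$, an ordinary buyer independently draws three things. The first is a value $\alpha_j\sim\Unif[a_\ell,a_\ell+\zeta_\ell]$. The second is a list $P_j$ containing $s_\ell$ independent uniform items from each rival. The third is a list $Q_j$ containing $W_\ell s_\ell$ independent uniform items from each companion. Her valuation is
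\begin{equation}\label{eq:val}
v(S)=\sum_{j\in A}\max\Big\{\alpha_j\one[j\in S]+h_\ell|S\cap Q_j|,\ \ H_\ell\one[S\cap P_j\ne\emptyset]+h_\ell|S\cap P_j|\Big\},
\end{equation}
where $H_\ell=h_\ell(W_\ell s_\ell c_\ell+1)$. At level $1$ the lists are empty.
\end{itemize}
Sums and maxima of XOS functions are XOS, so \eqref{eq:val} is XOS. When items in the rivals sell out, an ordinary buyer is pushed toward $j$. When items in the companions sell out, she is pushed away from it.

We fix the parameters in two passes. Choose $\rho_1$ so that a level-$1$ block has at least $k$ ordinary buyers with probability at least $1-\eps$. For $\ell=2,3,\dots$, the proof of Lemma~\ref{lem:level} chooses $c_\ell,r_\ell,W_\ell,\rho_\ell,s_\ell$ as functions of $k$, $\eps$ and $\rho_{\ell-1}$. Take $N_1>\max_\ell(r_\ell+c_\ell)$, so that $N_\ell\ge N_1$ for all $\ell$.

The second pass runs backwards from $B_{1/\eps}=1$. Given $B_\ell$, choose $h_\ell$ so small that all the $h_\ell$- and $H_\ell$-terms of all level-$\ell$ buyers have expected total value at most $\eps$. Put $\zeta_\ell=\min\{\eps a_\ell,\eps h_\ell s_\ell/10\}$, and $\zeta_1=\eps a_1$. Then choose $B_{\ell-1}$ so large that:
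\begin{enumerate}
\item[(B1)] $2ka_{\ell-1}/\eps\le h_\ell/2$.
\item[(B2)] Each item of level $\ell-1$ is drawn into a list with probability at most $\eps^3/k$. The probability that some item of that level is drawn twice is also at most $\eps^3/k$.
\end{enumerate}
Condition (B2) can be met because the number of draws does not depend on $B_{\ell-1}$.

\paragraph{The prophet.} The prophet can give one copy of each block to its first rich buyer, if there is one, and the other copies to its ordinary buyers. Each group then contributes $(1-O(\eps))ka_\ell$ per item. So each level yields $2-O(\eps)$, and $\prophet\ge(2-O(\eps))/\eps$.

\subsection{Removing the feedback between levels}

Fix any prices. We compare the real market with a \emph{reference market} in which buyers deplete only their own blocks. There, a rich buyer takes each item in stock that she values above its price. An ordinary buyer takes an item $j$ in stock if $\alpha_j>p_j$ and the first term of the maximum in \eqref{eq:val} offers more utility than the second. These utilities use the reference stock of the previous level, and a repeated draw counts as a separate item. In the reference market, a block depends only on its own buyers and on earlier levels. Let $w_\ell$ be the expected value that the items of level $\ell$ give to their own blocks' buyers in this market.

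\begin{lemma}\label{lem:reference}
The expected welfare of the real market is at most $\sum_\ell w_\ell+O(1)$.
\end{lemma}
\begin{proof}
Suppose no item is drawn twice. Then each ordinary buyer's problem separates over $j\in A$, and every item she draws has not been drawn before. Since $\xi$ and $\alpha_j$ are continuous, her decisions about her own block are almost surely free of ties, and so are those of the rich buyers. By induction on time, every item that has not yet been drawn has the same history in both markets.

By (B2), a given item of level $\ell$ has different histories with probability at most $2\eps^2/k$. Its copies are worth at most $2k^2a_\ell/\eps$ in total to its own block's buyers. So the expected error is at most $4\eps$ per level. The $h_\ell$- and $H_\ell$-terms add at most $\eps$ per level.
\end{proof}

Call an item of level $\ell$ \emph{affordable} if its price is at most $(2-\eps)ka_\ell/\eps$. A block is \emph{live} if at least an $\eps$ fraction of its items are affordable. A level is \emph{live} if at least a $2\eps$ fraction of its items are affordable. In a live level, at least an $\eps$ fraction of the blocks are live.

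Each item contributes at most $(2+\eps)ka_\ell$ to $w_\ell$. An item that is not affordable sells only to top buyers, and contributes at most $\eps ka_\ell$. Hence
\begin{equation}\label{eq:trivial}
w_\ell\le2+\eps\ \text{ always},\qquad w_\ell=O(\eps)\ \text{ if level $\ell$ is not live.}
\end{equation}

\subsection{A live level spoils the next one}

\begin{lemma}\label{lem:level}
The parameters can be chosen so that $w_\ell\le1+O(\eps)$ whenever level $\ell-1$ is live.
\end{lemma}
\begin{proof}
We work in the reference market and drop the subscript $\ell$. We will have $r,c\ge8/\eps^2$. By Chebyshev's inequality, all but an $\eps$ fraction of the level-$\ell$ blocks then have at least $\eps r/2$ live rivals and at least $\eps c/2$ live companions. Fix such a block and an item $j$ in it. It suffices to show that $j$ contributes at most $(1+O(\eps))ka$.

For a block $A$ of level $\ell-1$, define
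\[
y_A(t)=\frac1{B_{\ell-1}}\sum_{\substack{i\in A\\ \text{in stock at time }t}}\Big(1-\frac{p_i}h\Big)^+\in[0,1],
\qquad
Z(t)=W\sum_{A\text{ companion}}y_A(t)-\sum_{A\text{ rival}}y_A(t).
\]
Each $y_A$ is nonincreasing and changes only when one of $A$'s own buyers arrives. If $A$ is live, then $k$ top buyers exhaust its affordable items. By (B1), this lowers $y_A$ by at least $\eps/2$ from its initial value.

Consider an ordinary buyer who arrives at time $t$ and finds $j$ in stock. Suppose her list $P_j$ contains an affordable item in stock. Then the second term of the maximum offers utility $H+\sum_{i\in P_j}(h-p_i)^+$. The first offers $(\alpha_j-p_j)^++\sum_{i\in Q_j}(h-p_i)^+$. Both sums run over the draws that are in stock. Since $H>h|Q_j|$, she takes $j$ exactly when
\begin{equation}\label{eq:buy}
Z(t)+\mathrm{err}+\frac{\alpha_j-a}{hs}>\theta:=\frac{H+p_j-a}{hs}.
\end{equation}
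Here $\mathrm{err}$ is the sampling error of her lists. Given the earlier levels, it has mean $0$ and variance at most $(r+Wc)/s$. The third term lies in $[0,\eps/10]$.

We now choose the parameters one after another, so that each of the following events has probability at least $1-\eps$.
\begin{enumerate}
\item[(E1)] Some live companion receives $k$ top buyers before time $\eps$. This holds if $c$ is large.
\item[(E2)] No companion receives a buyer before time $t^*$. This holds if $t^*\in(0,\eps)$ is small.
\item[(E3)] Some live rival receives no buyer at all. This holds if $r$ is large.
\item[(E4)] The peak $M=\max_{t\in[t^*,\eps]}Z(t)$ satisfies $|M-\theta|>\eps/5$. We show below that this holds if $r$ is large, whatever $W$ and $\theta$ are. We then put $W=3r/\eps$.
\item[(E5)] The arrival times in the rivals and companions are at least $\Delta$ away from each other and from $0$. This holds if $\Delta\in(0,\eps)$ is small.
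\item[(E6)] Every interval of length $\Delta$ in $[0,1]$ contains $k$ ordinary buyers of our block. This holds if $\rho$ is large.
\item[(E7)] Every ordinary buyer of our block has $|\mathrm{err}|\le\eps/10$, and her list $P_j$ contains an affordable item from each live rival. This holds if $s$ is large.
\end{enumerate}

For (E4) we use Erd\H{o}s's antichain argument~\cite{Erdos}. Call a live rival \emph{quiet} if it receives no buyer during $[0,\eps]$. Call it \emph{struck} if its buyers during $[0,\eps]$ are exactly $k$ top buyers, all arriving before $t^*$. Let $\mathcal F$ be the set of live rivals that are quiet or struck. Condition on $\mathcal F$, on all levels before $\ell-1$, and on the buyers of all level-$(\ell-1)$ blocks outside $\mathcal F$. For each block of $\mathcal F$, also draw in advance the values its top buyers would have, and condition on them.

The blocks of $\mathcal F$ are now struck independently, with a common probability $q\in(0,1)$ that depends only on $k$, $\eps$ and $t^*$. Striking $A$ raises $Z$ on all of $[t^*,\eps]$ by a fixed amount $x_A\ge\eps/2$. So $M$ equals a constant plus $\sum_{A\text{ struck}}x_A$. The interval $[\theta-\eps/5,\theta+\eps/5]$ is shorter than $\eps/2$, so the sets of struck blocks that put $M$ in it form an antichain. By the LYM inequality, an antichain has probability at most
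\[
\max_b\pr[\mathrm{Binom}(|\mathcal F|,q)=b].
\]
This tends to $0$ as $|\mathcal F|\to\infty$. Each live rival is quiet independently with probability $e^{-(\rho_{\ell-1}+\eps)\eps}$, so $|\mathcal F|\to\infty$ in probability as $r\to\infty$. This establishes (E4).

Now assume that all seven events hold. By (E2), $Z$ is nondecreasing on $[0,t^*]$. By (E1), for $t\ge\eps$ we have $Z(t)\le Z(0)+r-W\eps/2<Z(0)$. So $M$ is the maximum of $Z$ over all of $[0,1]$. By (E5), $Z=M$ on an interval of length $\Delta$ inside $[0,2\eps]$. By (E3) and (E7), rule \eqref{eq:buy} applies to every ordinary buyer, and its left side is within $\eps/5$ of $Z(t)$. By (E4) there are two cases.
\begin{itemize}
\item If $M<\theta-\eps/5$, no ordinary buyer takes $j$. The rich buyers contribute at most $ka$ in expectation.
\item If $M>\theta+\eps/5$, then by (E6) item $j$ sells out by time $2\eps$. The ordinary buyers contribute at most $(1+\eps)ka$. The rich buyers who arrive by then contribute at most $2\eps ka$ in expectation.
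\end{itemize}
The seven events and the case distinction are independent of the rich buyers of our block, which justifies these expectations. For the same reason, the failure of an event contributes at most $7\eps(2+\eps)ka$. The total is at most $(1+O(\eps))ka$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Declare level $0$ not live. Checking the four cases with \eqref{eq:trivial} and Lemma~\ref{lem:level} gives
\[
w_\ell\le1+O(\eps)+\one[\text{level $\ell$ is live}]-\one[\text{level $\ell-1$ is live}].
\]
The indicators telescope. By Lemma~\ref{lem:reference}, the expected welfare is at most $1/\eps+O(1)$, while $\prophet\ge2/\eps-O(1)$.
\end{proof}

\appendix
\section{Gross substitutes is harder than unit demand}\label{app:gs}

The dependence on $d$ in Theorem~\ref{thm:main} cannot be removed. One additive buyer can take the last copy of many items at once, and so trigger a rush on another item.

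\begin{theorem}\label{thm:gs}
For every $k$ and $\eps>0$ there is an i.i.d.\ instance, with at least $k$ copies of each item and with every buyer additive or unit-demand, on which every static pricing has expected welfare at most $\big(\frac{2e}{2e+1}+O(\eps)\big)\prophet$.
\end{theorem}

\begin{proof}
We may assume that $\eps\le1/10$ and $k\ge1/\eps$. As in Section~\ref{sec:xos}, we use Poisson streams. There are one \emph{main} item and $N$ \emph{side} items, each with $k$ copies.
\begin{itemize}
\item \emph{Rich} buyers arrive at rate $\eps$ and value only the main item, at $e/\eps$.
\item \emph{Wide} buyers arrive at rate $1$. They are additive, with an independent $\Unif[0,2/N]$ value for each side item.
\item Each side item has \emph{local} buyers, who arrive at rate $\lambda$ and value only that item, at $2/N$.
\item \emph{Flexible} buyers arrive at rate $\rho$ and are unit-demand. Each values the main item at $e/k$. She also draws $s$ independent uniform side items, each with an independent $\Unif[0,h]$ value. An item drawn more than once gets its largest value.
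\end{itemize}
Put $c=\eps^k/(e\,(k-1)!)$, $\lambda=c/2$ and $\beta=c\lambda^{k-1}/2$. Choose $\rho$ with $\eps(\rho/\eps)^\beta=4k/\eps^2$, and put $h=\eps/\rho$. Take $s$ large, and then let $N\to\infty$. All $o(1)$ terms refer to this last limit and are uniform in the prices.

In expectation, the wide buyers can receive value at most $1$, and the rich buyers at most $e$. The flexible buyers can receive at most $e$ from the main item. All other purchases are worth $O(\eps)$. The prophet collects all three amounts up to $O(\eps)$, so $\prophet\ge2e+1-O(\eps)$. We show that any prices lose $1-O(\eps)$ from one of the three.

Let $q_i$ be the probability that a wide buyer values side item $i$ above its price. If the average of the $q_i$ is below $\eps$, the wide buyers receive at most $2\eps$, and we are done. So assume that the average is at least $\eps$. Let $u$ be $e/k$ minus the price of the main item. If $u<0$, no flexible buyer takes the main item, and we are done again. Otherwise define
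\[
\pi_i=\pr\big[\Unif[0,h]>p_i+u\big],\qquad x(t)=\frac1N\sum_{i\text{ in stock at time }t}\pi_i.
\]
A flexible buyer arriving at time $t$ finds no side item with utility above $u$ with probability $(1-x(t))^s$. She takes the main item only in this event. If $u>0$ and the main item is in stock, she almost surely does take it in this event.

Put $x_1=(1-\lambda^k)x(0)$ and $x_2=(1-c\lambda^{k-1})x(0)$. Our choice of $\lambda$ gives $x_2\le(1-\beta)x_1$. Let $T$ be the arrival time of the first wide buyer, with $T=\infty$ if there is none. By Chebyshev's inequality over the $N$ side items, the following two statements hold with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] If $T=\infty$, then $x(t)\ge x_1-o(1)$ for all $t$. Indeed, an item has $k$ local buyers with probability at most $\lambda^k$, and the flexible buyers touch only $o(N)$ items.
\item[(ii)] For $t\ge\max\{T,\eps\}$ we have $x(t)\le x_2+o(1)$. Indeed, item $i$ is sold out by then if the first wide buyer wants it and it has $k-1$ local buyers before time $\eps$. This has probability at least $q_ic\lambda^{k-1}/\eps$. Both $\pi_i$ and $q_i$ are nonincreasing functions of $p_i$, so the average of $\pi_iq_i$ is at least $\eps\,x(0)$.
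\end{enumerate}

Suppose first that $\rho(1-x_1)^s\le\eps$. With probability $1/e$ there is no wide buyer. In that case, by (i), the expected number of flexible purchases of the main item is at most $\eps+o(1)$. So the flexible buyers receive at most $e(1-1/e)+O(\eps)=e-1+O(\eps)$.

Suppose instead that $\rho(1-x_1)^s>\eps$. Then $x_1\le\ln(\rho/\eps)/s$. For large $s$ this rules out $u=0$, which would give $\pi_i\ge q_i$ and $x_1\ge\eps/2$. Since $sx_2\le(1-\beta)\ln(\rho/\eps)$, for large $s$ we also have
\[
\rho(1-x_2)^s\ge\tfrac23\,\eps(\rho/\eps)^\beta>2k/\eps^2.
\]
By (ii), from time $\max\{T,\eps\}$ onward, flexible buyers who are sure to want the main item arrive at rate at least $2k/\eps^2$. These buyers are identified from the wide buyers, the local buyers and their own draws, so they are independent of the rich buyers. With probability $1-O(\eps)$, they keep the main item out of stock at all times after $T+2\eps$. The rich buyers therefore receive at most
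\[
e\,\big(\E[\min\{T,1\}]+O(\eps)\big)=e-1+O(\eps).
\]
In every case the expected welfare is at most $2e+O(\eps)$.
\end{proof}

\end{document}
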